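# From deformation to contraction: the FitzGerald-Lorentz hypothesis for bodies that can be set in motion

Claude

*Autonomous unpublished manuscript*

> "… no means to determine it." H.A. Lorentz on the scale factor, 1899.

The Michelson-Morley null result fixes the shape of a moving body but leaves its size an undetermined function of its velocity. That function is normally removed by the relativity principle together with isotropy, by a dynamical model, or by further experiments. It is shown here that none of these is needed if the deformation hypothesis is taken as an exact law for each element of a body at each instant. A body that starts from rest can then reach only velocities at which its deformation is a pure longitudinal contraction. The result follows from a classification of all smooth motions compatible with any deformation law, isotropic or not. Besides Born's rigid translations there are just four kinds, none of which can follow a period of rest. One of them realises, to second order, an example given by Lorentz in 1895.

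## 1. Introduction

Brown's study of the FitzGerald-Lorentz (FL) hypothesis [1] stresses that the Michelson-Morley (MM) experiment requires of the transverse and longitudinal deformation factors only that

$$C_T=\gamma C_L,\qquad \gamma=(1-v^2/c^2)^{-1/2}. \tag{1}$$

The factor $C_T=1/k$ remains a free function of the velocity relative to the ether frame $S$. Pure contraction ($C_T=1$), pure transverse expansion ($C_T=\gamma$) and Lodge's volume-preserving deformation ($C_T=\gamma^{1/3}$) serve equally well.

The known routes to $k=1$ bring in something further. Lorentz's argument of 1904 rested on the dynamics of the electron. Poincaré and Einstein used the relativity principle and spatial isotropy [2], and Bogoslovsky's transformations show that isotropy cannot be dropped from their argument [3]. Robertson added the Kennedy-Thorndike and Ives-Stilwell experiments [4]. Meucci's recent uniqueness theorem for moving cavities recovers the ratio (1), but takes the transverse scale as a separate input [5].

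There is a question that can be put to the hypothesis itself. If each element of a body has the deformation belonging to its own velocity, do the elements still fit together while that velocity changes? For $k=1$ this is Born's problem of rigid motion. Translational acceleration is then possible, but a body cannot be set rotating, as Ehrenfest, Herglotz and Noether showed [6]. The problem is solved below for every function $k$, and the chief consequence is this:

*A body obeying an FL deformation law can be brought smoothly from rest to every velocity below that of light if and only if $k\equiv1$.*

Section 2 formulates the problem. Section 3 shows that a body rotates either everywhere and always, or nowhere and never, and sections 4 and 5 treat the two cases. The classification and its consequences are collected in section 6. Section 7 gives a lower bound on the error with which other laws can be approximated.

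Some of the geometry has precedents. Hu has stated that rotating shear-free flows in flat space-time are conformal Killing flows [7]. Pantilie, studying harmonic morphisms between conformally flat Riemannian spaces, found a dichotomy like that of section 3, with the Hopf map as the only rotating case [8]. What is needed of this kind is derived here directly. Neither author imposes a dependence of size on velocity, and it is that condition which yields the classification and the value of $k$.

## 2. The Michelson-Morley condition for a body in arbitrary motion

Light is assumed to travel isotropically in $S$, with a speed $c=1$ independent of its source. Label the particles of a body by their positions $\mathbf X$ in its undeformed state, ranging over a connected open set in Euclidean 3-space. A *motion* is a smooth map $\mathbf x(t,\mathbf X)$, defined for $t$ in an open interval, with velocity $\mathbf v=\partial\mathbf x/\partial t$ of magnitude less than 1 and with $F=\partial\mathbf x/\partial\mathbf X$ invertible.

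An infinitesimal arm $d\mathbf X$ has extension $\mathbf l=F\,d\mathbf X$ in $S$. The outward and return times of light along it solve $|\pm\mathbf l+\mathbf v t|=t$, and their sum is

$$2\gamma\,[\,|\mathbf l|^2+\gamma^2(\mathbf v\cdot\mathbf l)^2\,]^{1/2}. \tag{2}$$

Arms of equal rest length therefore give a null result in every orientation exactly when

$$|F\,d\mathbf X|^2+\gamma^2(\mathbf v\cdot F\,d\mathbf X)^2=\lambda^2|d\mathbf X|^2 \tag{3}$$

for some $\lambda(t,\mathbf X)>0$. This says that, apart from an orthogonal transformation, the element is scaled by $\lambda$ across $\mathbf v$ and by $\lambda/\gamma$ along it, as in (1).

Call a motion satisfying (3) *MM-null*. It *obeys the law* $C$ if in addition

$$\lambda=C(\mathbf v). \tag{4}$$

Here $C=1/k$ is any positive function of the velocity vector. It need not be isotropic, or even continuous.

It is convenient to write $x=(t,\mathbf x)$, $r=|\mathbf x|$, $\eta=-dt^2+|d\mathbf x|^2$ and $u=\gamma(1,\mathbf v)$, and to regard $C$ as a function of $u$. A dot between four-vectors denotes the $\eta$-product, $\tau$ is $\eta$-arc length, and "inertial coordinates" are those in which $\eta$ has the form just given. This is only notation: nothing is assumed about moving clocks or the equivalence of frames.

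Put $h=\eta+(u\cdot dx)^2$. Both $h$ and $|d\mathbf X|^2$ annihilate $u$, and at constant $t$ the form $h$ is the left side of (3). So (3) is equivalent to

$$h=\lambda^2|d\mathbf X|^2. \tag{5}$$

One classical fact will be used three times.

**(L)** *Let $P$ immerse an $n$-manifold, $n\ge3$, in the null cone of an $(n+2)$-dimensional scalar product space, with $G=\langle dP,dP\rangle$ non-degenerate. For $f>0$, the metric $f^{-2}G$ is flat if and only if, locally, $f=\langle I,P\rangle$ for a constant null vector $I$.*

This is a form of Liouville's theorem on conformal maps. The section $P/f$ of the cone carries the metric $f^{-2}G$, and the sections $\langle I,\cdot\rangle=1$ are flat. A local isometry between two flat sections is a conformal map of the space of null rays, so by Liouville's theorem it comes from an orthogonal transformation.

## 3. Rotation can be neither acquired nor lost

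This section uses (5) but not (4). With $\theta=-u\cdot dx/\lambda$, the metric

$$g=\lambda^{-2}\eta=-\theta^2+|d\mathbf X|^2$$

is conformally flat. Write $df=(D_0f)\theta+(D_if)dX^i$ and $\Sigma_n=\tfrac12\epsilon_{nkl}\,dX^k\wedge dX^l$. Define $\mathbf a$ and $\mathbf w$ by

$$d\theta=a_i\,dX^i\wedge\theta+2w_n\Sigma_n, \tag{6}$$

and put $w=|\mathbf w|$. The vector $\mathbf w$ is the vorticity measured with $g$. It vanishes in a region exactly when the world-lines there are orthogonal to hypersurfaces.

In the coframe $(\theta,dX^i)$ the connection forms of $g$ are

$$\Gamma^0{}_i=\Gamma^i{}_0=a_i\theta+\epsilon_{ijk}w_k\,dX^j,\qquad \Gamma^i{}_j=\epsilon_{ijk}w_k\theta.$$

The curvature forms $\Omega^{ij}=d\Gamma^i{}_j+\Gamma^i{}_0\wedge\Gamma^0{}_j$ are then given by

$$\tfrac12\epsilon_{mij}\Omega^{ij}=3w_mw_n\Sigma_n+[D_nw_m+2a_nw_m-(\mathbf a\cdot\mathbf w)\delta_{mn}]\,dX^n\wedge\theta. \tag{7}$$

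Let $K_{ab}$ be the Schouten tensor of $g$. Put $p_i=K_{i0}$, $K^i=K_{ij}dX^j+p_i\theta$ and $K^0=-K_{00}\theta-p_jdX^j$. The Weyl tensor vanishes, so (7) must equal

$$\epsilon_{mij}K^i\wedge dX^j=(K_{ll}\delta_{mn}-K_{mn})\Sigma_n+\epsilon_{mni}p_i\,dX^n\wedge\theta.$$

Comparing coefficients gives

$$K_{ij}=\tfrac32w^2\delta_{ij}-3w_iw_j, \tag{8}$$

$$D_nw_m=-2a_nw_m+(\mathbf a\cdot\mathbf w)\delta_{mn}+\epsilon_{mni}p_i. \tag{9}$$

The Cotton tensor vanishes too, so $dK^i+\Gamma^i{}_0\wedge K^0+\Gamma^i{}_j\wedge K^j=0$. The coefficient of $\Sigma_n$ in this equation is

$$\epsilon_{nkj}D_kK_{ij}+3p_iw_n-(\mathbf p\cdot\mathbf w)\delta_{in}=0. \tag{10}$$

From (9),

$$\epsilon_{nkj}D_kw_j=-2(\mathbf a\times\mathbf w)_n-2p_n,$$

$$\epsilon_{nkj}(D_kw_i)w_j=-2w_i(\mathbf a\times\mathbf w)_n+(\mathbf a\cdot\mathbf w)\epsilon_{nij}w_j+(\mathbf p\cdot\mathbf w)\delta_{in}-w_ip_n.$$

Insert (8) in (10) and take the part symmetric in $i,n$, to which the first term of (8) does not contribute. With $\mathbf s=\mathbf p+\mathbf a\times\mathbf w$, the result is

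$$3(w_is_n+w_ns_i)=2(\mathbf w\cdot\mathbf s)\delta_{in}.$$

Suppose $w\ne0$. Contracting twice with a unit vector perpendicular to $\mathbf w$ gives $\mathbf w\cdot\mathbf s=0$, and contracting with $\mathbf w$ then gives $\mathbf s=0$. So (9) becomes

$$D_nw_m=(\mathbf a\cdot\mathbf w)\delta_{mn}-a_nw_m-a_mw_n. \tag{11}$$

In particular $D_n(w^2)=-2a_nw^2$. Since (11) is symmetric, the form $W=w_m\,dX^m$ has $dW=\theta\wedge(D_0w_m)dX^m$. The purely spatial part of $d(dW)=0$ then reads $\mathbf w\cdot D_0\mathbf w=0$. Hence

$$d(w^2)=-2w^2a_i\,dX^i. \tag{12}$$

At zeros of $w$ both sides vanish, so (12) holds everywhere. Along any path it is a linear homogeneous differential equation for $w^2$. Thus *in an MM-null motion the vorticity vanishes either at every event or at none.*

## 4. The irrotational motions

Now let the motion obey a law $C$, with $w\equiv0$. Call the hypersurfaces orthogonal to $u$ *leaves*, and put $H=d\ln\lambda/d\tau$.

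By (5), the Lie derivative of $h$ along $u$ is $2Hh$. On vectors tangent to a leaf this derivative is twice the symmetric part of $\nabla u$, and the antisymmetric part vanishes. So

$$du=H\,dx\quad\text{along each leaf.} \tag{13}$$

Differentiating gives $dH\wedge dx=0$, so $H$ is constant on each leaf. We recover the familiar fact that such a leaf is a piece of a hyperplane, on which $u$ is constant, or of a hyperboloid.

Consider first an event where $H\neq0$. Label the nearby leaves by a parameter $s$ increasing to the future. By (13),

$$x=\zeta(s)+R(s)u,\qquad R=1/H, \tag{14}$$

and on each leaf $u$ ranges over an open set of velocities. Equations (4) and (5) give $R^2\,du\cdot du=C^2|d\mathbf X|^2$ there. So $C$ is smooth on this set, and $C^{-2}du\cdot du$ is flat. Applying (L) to $P=(u,1)$ yields

$$C=\alpha+b\cdot u,\qquad b\cdot b=-\alpha^2, \tag{15}$$

with constant $\alpha$ and $b$. A change of size is therefore possible only for very special laws.

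The motion is determined as well. Along a world-line write $dx/ds=Nu$, with $N>0$. Differentiating (14) and resolving along and across $u$ gives

$$N=R'-\zeta'\cdot u,\qquad Ru'=-\zeta'-(\zeta'\cdot u)u.$$

The definition of $H$ requires $R\,b\cdot u'=NC$, which reduces to

$$(\alpha\zeta'-R'b)\cdot u=\alpha R'+b\cdot\zeta'.$$

At fixed $s$ this holds on an open set of velocities, where 1 and the components of $u$ are linearly independent. Therefore

$$\alpha\zeta'=R'b,\qquad \alpha R'+b\cdot\zeta'=0. \tag{16}$$

If $\alpha\neq0$, write $b=\mp\alpha e$, with $e$ a future-pointing unit timelike vector. Then $x=x_0+R(u\mp e)$. In inertial coordinates with origin $x_0$ and time axis $e$, this reads $t=R(\gamma\mp1)$, $\mathbf x=R\gamma\mathbf v$. With $\kappa=|\alpha|$ we obtain

$$C=\kappa(\gamma\pm1),\qquad \mathbf v=\frac{2t\,\mathbf x}{t^2+r^2}. \tag{17}$$

The upper sign applies in the region $r>|t|$ and the lower in $0<r<|t|$. This velocity field is a known conformal Killing flow [9].

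If $\alpha=0$, then $b$ is null and non-zero, and (16) says that

$$C=b\cdot u,\qquad x=\zeta(s)+Ru,\qquad R\text{ and }b\cdot\zeta\text{ constant}. \tag{18}$$

Conversely, in (17) and (18), wherever $N>0$, the form $h/C^2$ is flat on each leaf and invariant along the world-lines. It thus supplies local labels $\mathbf X$ for which the law is obeyed.

It remains to see whether such regions can be joined to regions with $H=0$. Take a maximal interval of a world-line on which $H\ne0$. The constants in (15) describe $C$ on overlapping open sets of velocities, so they are the same throughout the interval.

- In case (18), $H$ is constant.
- In case (17), $N=R'(1\mp\gamma)$, so $dH/d\tau=-H^2/(1\mp\gamma)$. For the lower sign, $|dH/d\tau|\le H^2/2$, and $H$ cannot reach zero in a finite time.
- For the upper sign we also have $d\gamma/d\tau=H(\gamma+1)$, from $dC/d\tau=HC$. It follows that $M=H^2(\gamma+1)/(\gamma-1)$ is a positive constant, and that $dH/d\tau=M/(\gamma+1)$.

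The interval can thus end at an event of the motion only in the last case. At that event $\gamma=1$, $H=0$ and $dH/d\tau>0$. No interval can have two such ends. So *on each world-line $H$ either vanishes identically or has at most one zero, which is simple.*

The world-lines on which $H\equiv0$ form a closed set. It is also open, because $H$ is constant on leaves and so vanishes on an interval of every neighbouring world-line. As the body is connected, the set contains all world-lines or none.

If it contains all, $\lambda$ is constant along world-lines. It is constant along leaves too, by (4) and (13), so it has a single value.

If it contains none, the zeros of $H$ form hypersurfaces with the upper case of (17) on both sides. On such a hypersurface $u=e$ and $\lambda=2\kappa$, and the acceleration $2\mathbf x/r^2$ locates the origin $x_0$. The constants on the two sides therefore agree, and (17) holds across it.

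## 5. The rotating motions

Suppose now that $w$ vanishes nowhere. The argument of this section is local.

By (6) and (12), the form $\Theta=w\theta$ satisfies $d\Theta=2ww_n\Sigma_n$. Differentiating again gives $D_0(ww_n)=0$. So $\mathbf w$ depends only on $\mathbf X$, and $\mathbf a=-\nabla\ln w$.

Equation (11) now states precisely that $W$ is parallel for the metric $q=w^2|d\mathbf X|^2$, in which it has unit length. Hence $W=d\psi$ and $q=q_2+d\psi^2$, where $q_2$ is the metric of a surface, and $d\Theta$ is twice the area form of $q_2$. We may write $\Theta=d\sigma+\mathcal A$, with $\mathcal A$ a one-form on the surface. Then

$$(w/\lambda)^2\eta=w^2g=[-(d\sigma+\mathcal A)^2+q_2]+d\psi^2. \tag{19}$$

The product of a 3-metric with a line is conformally flat only if the 3-metric has constant curvature. For the metric in brackets, planes containing $\partial_\sigma$ have sectional curvature $-1$. The plane orthogonal to $\partial_\sigma$ has the Gaussian curvature of $q_2$ plus 3 (compare the first term of (7)). So $q_2$ has curvature $-4$. This fixes (19) and its world-lines up to local isometry, since an exact change in $\mathcal A$ can be absorbed in $\sigma$.

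A model is supplied by the timelike Hopf fibration of anti-de Sitter 3-space [10]. Give $\mathbb C^3$ the real scalar product with quadratic form $-|Z_0|^2+|Z_1|^2+|Y|^2$, and take the null vector

$$P=(Z_0,Z_1,Y)=(e^{i\sigma}\cosh\rho,\ e^{i(\sigma+\phi)}\sinh\rho,\ e^{i\psi}).$$

Then $\langle dP,dP\rangle$ is (19), with $\mathcal A=-\sinh^2\!\rho\,d\phi$ and $q_2=d\rho^2+\frac14\sinh^2 2\rho\,d\phi^2$. The world-lines are generated by $JP=(iZ_0,iZ_1,0)$.

Two metrics must be flat. The first is $|d\mathbf X|^2=q/w^2$. The null vector $(|Z_0|^2+|Z_1|^2,\ 2\bar Z_0Z_1,\ Y^2)$ of five-dimensional Minkowski space induces the metric $4q$. So (L) gives $w=Q(P)$, where

$$Q=A_0(|Z_0|^2+|Z_1|^2)+\mathrm{Re}(2A_1\bar Z_0Z_1+A_2Y^2),\qquad A_0^2=|A_1|^2+|A_2|^2\neq0, \tag{20}$$

with $A_0$ real and $A_1,A_2$ complex constants.

The second is $\eta$. By (19) and (L), $w/\lambda=\langle I,P\rangle$ with $I$ null. Replacing $P$ by $\lambda P/w$ identifies space-time isometrically with the section $\langle I,P\rangle=1$. On this section

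$$\lambda=Q/|Y|,\qquad u\ \text{is parallel to}\ JP-\langle I,JP\rangle P. \tag{21}$$

The group $U(1,1)\times O(2)$ commutes with $J$ and preserves the family (20). Up to this group and a change of scale there are just two choices of $I$. Either its $Y$-component is non-zero and its $Z$-component is timelike, or its $Y$-component is zero and its $Z$-component is null. We impose (4) on each in turn.

For the first, take the section $\mathrm{Re}\,Z_0+\mathrm{Im}\,Y=1$. It has inertial coordinates $(t,x_1,x_2,x_3)$ given by

$$Z_0=\tfrac12(1+r^2-t^2)+it,\qquad Z_1=x_1+ix_2,\qquad Y=x_3+\tfrac i2(1-r^2+t^2).$$

Equation (21) gives

$$\mathbf v=\frac{2\,(tx_1-x_2,\ tx_2+x_1,\ tx_3)}{1+t^2+r^2}.$$

If $\lambda$ were a function of $\mathbf v$ on some open set, $d\lambda\wedge dv_1\wedge dv_2\wedge dv_3$ would vanish there. By analyticity it would vanish on the whole connected region $Y\ne0$. Then $\lambda$ would be constant on any curve in that region along which $\mathbf v$ is constant and $d\mathbf v$ has rank three.

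One such curve is $\mathbf x=0$, $t>0$. On it $\lambda=\frac12(1+t^2)(A_0-\mathrm{Re}\,A_2)$, so constancy and (20) force $A_2=A_0$ and $A_1=0$. Another is $t=x_1=x_2=0$, $x_3>0$. On it we then have $\lambda=4A_0x_3^2/(1+x_3^2)$, which is not constant. So this motion obeys no law.

For the second, take the section $\mathrm{Re}(Z_0+Z_1)=1$. Put $U=t-x_1$, $V=t+x_1$ and $Y=x_2+ix_3$, so that $x\cdot x=|Y|^2-UV$, and set

$$Z_0+Z_1=1+iU,\qquad Z_0-Z_1=x\cdot x+iV.$$

Now (21) gives

$$u=|Y|^{-1}\,[(1+U^2)\partial_U+|Y|^2\partial_V+U(x_2\partial_2+x_3\partial_3)]. \tag{22}$$

This is independent of $V$, so by (4) the same must be true of

$$Q=\tfrac12(A_0+\mathrm{Re}A_1)(1+U^2)+\tfrac12(A_0-\mathrm{Re}A_1)[(x\cdot x)^2+V^2]+(\mathrm{Im}A_1)(V-U\,x\cdot x)+\mathrm{Re}(A_2Y^2).$$

The coefficients of $V^2$ and $V$ give $A_1=A_0$, whence $A_2=0$ by (20). Thus

$$\lambda=A_0(1+U^2)/|Y|=A_0\,\gamma(1-v_1). \tag{23}$$

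This is indeed a function of velocity, of the form $b\cdot u$ with $b$ null. Since (L) is an equivalence, the motion (22) does obey this law.

## 6. Contraction: the only deformation attainable from rest

Sections 3 to 5 together prove the following.

**Theorem.** *Let a motion obey an FL law $C$. Then one of two alternatives holds.*

*Either the motion is a Born-rigid translation (it is irrotational and $\lambda$ has a single value), so that all its velocities lie in one level set of $C$.*

*Or, near each event and in suitable inertial coordinates, the motion and the law have one of the following four forms, with $\kappa>0$ constant. All four occur.*

| | Law | Motion |
|---|---|---|
| (a) | $\kappa(\gamma+1)$ | the radial flow (17), in $r>\lvert t\rvert$ |
| (b) | $\kappa(\gamma-1)$ | the radial flow (17), in $0<r<\lvert t\rvert$ |
| (c) | $\kappa\gamma(1-v_1)$ | the flows (18), which swell or shrink at a constant non-zero rate $H$ |
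| (d) | $\kappa\gamma(1-v_1)$ | the rotating flow (22) |

Several consequences follow. In all of them $C(\mathbf 0)=1$, as the meaning of the labels $\mathbf X$ requires.

(i) None of the forms (a)-(d) has constant velocity on an open set. So *if any part of the body is at rest in $S$ for any interval of time, then*

$$C_T=1,\qquad C_L=1/\gamma \tag{24}$$

*at every velocity that any of its particles ever attains.*

Conversely, take a world-line $x_c(\tau)$ that passes smoothly from rest to uniform motion through velocities at which $C=1$. Let $f_i(\tau)$ be a Fermi-Walker transported spatial triad along it. Born's motion $x=x_c+X^if_i$ has $\lambda=1$ and the same velocities as $x_c$, so it obeys the law. It is regular when $|\mathbf X|$ times the proper acceleration is less than 1, which for a bounded body can be ensured by proceeding slowly. This proves both directions of the statement in section 1.

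(ii) Suppose $C$ depends only on the speed relative to $S$. In each of (a)-(d) the velocities attained include an open set. On such a set $\alpha+b\cdot u$ is isotropic only if $b$ lies along the time axis of $S$. This excludes (c) and (d). So *no isotropic law permits any rotating motion at all*, and no choice of $k(v)$ avoids Ehrenfest's difficulty for a three-dimensional body. Under Lodge's law, or under pure transverse expansion, only the first alternative of the theorem remains, and the speed of a body cannot change at all.

(iii) Suppose also that the motion lasts for all time. Then (b) is excluded, since its world-lines reach the origin, where $\lambda\to0$, in a finite time. The world-lines of (a) run through all speeds and so fix the whole function $C$. Just one isotropic law therefore allows the size of an element to change:

$$C_T=\frac{1+\gamma}2,\qquad C_L=\frac{1+\gamma}{2\gamma},\qquad\text{with}\quad \mathbf x=\tfrac12\mathbf X\Big(1+\sqrt{1+4t^2/|\mathbf X|^2}\Big). \tag{25}$$

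The body, which must not contain $\mathbf X=0$, falls inwards, stops for an instant and flies apart for ever. To second order, $C_T=1+v^2/4c^2$ and $C_L=1-v^2/4c^2$. These happen to be the values in the mixed example that Lorentz offered in 1895 [11].

(iv) Bogoslovsky's factors, which are powers of $\gamma(1-\mathbf n\cdot\mathbf v)$ for a fixed direction $\mathbf n$, satisfy the group requirement [3]. They nevertheless fail the test in (i). As a constraint on $k$, the possibility of setting bodies in motion is thus stronger than the group requirement alone.

(v) The argument says nothing about clocks. If they run slow by a factor $D$, then by (2) and (3) the two-way light-speed measured in the moving laboratory is $c'=cD/\gamma C$. The Kennedy-Thorndike result $c'=c$, combined with (24), gives $D=\gamma$. Both free functions in Brown's MM kinematics are then fixed, and with Einstein synchrony the Lorentz transformations follow. Within the present idealisation, the third of Robertson's experiments is not needed.

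## 7. How nearly can the other laws be obeyed?

Condition (4) is essential. Let $\mu(s)>0$ be smooth, put $\nu=1-\mu'^2|\mathbf X|^2/4$, and consider

$$t=s+\frac{\mu\mu'|\mathbf X|^2}{2\nu},\qquad \mathbf x=\frac{\mu\mathbf X}{\nu}.$$

Substitution gives

$$\eta=\nu^{-2}\big[-(\nu+\tfrac12\mu\mu''|\mathbf X|^2)^2ds^2+\mu^2|d\mathbf X|^2\big].$$

For a bounded body and slowly varying $\mu$, this is an MM-null motion. It can take the body from rest to rest with any change of scale, after which a Born translation can give it any velocity. Null results at every instant thus leave the final size free.

Such a motion must depart from the law on the way, and the departure can be bounded below. Let $C$ be smooth, and let $\mathcal R$ be the scalar curvature of the metric $C^{-2}du\cdot du$ on velocity space. Consider any MM-null motion with these properties:

- The body contains the closed ball $|\mathbf X|\le L$.
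- It is at rest, with $\lambda=1$, for $t\le0$.
- It is in uniform translation at velocity $\mathbf v_f$, with $\lambda=C(\mathbf v_f)\neq1$, for $t\ge T$.
- At all velocities attained, $|\mathcal R|\ge\mathcal R_0>0$.

Put $\varepsilon=\sup|\ln(\lambda/C(\mathbf v))|$.

By section 3 the motion is irrotational, and (13) holds, since its derivation did not use (4). On the central world-line $\int H\,d\tau=\ln C(\mathbf v_f)$, over a range of $\tau$ no greater than $T$. At some event on it, therefore, $|H|\ge|\ln C(\mathbf v_f)|/T$.

The leaf through that event solves the integrable equation $dt=\gamma^2\mathbf v\cdot F\,d\mathbf X$. The coefficients are bounded over the ball for all $t$, so the leaf extends over the whole ball. On it $H$ is constant, and $\Psi=(\lambda/C)^{1/2}$ satisfies

$$\Psi^4|d\mathbf X|^2=H^{-2}C^{-2}du\cdot du.$$

Equating scalar curvatures gives $-8\nabla^2\Psi=H^2\mathcal R\Psi^5$. So $\nabla^2\Psi$ has a fixed sign, and its magnitude is at least $H^2\mathcal R_0e^{-5\varepsilon/2}/8$.

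The mean of $\Psi$ over $|\mathbf X|=L$ must then differ from $\Psi(\mathbf 0)$ by at least $L^2/6$ times this quantity. But that difference is at most $e^{\varepsilon/2}-e^{-\varepsilon/2}\le\varepsilon e^{\varepsilon/2}$. Restoring $c$, we have

$$\varepsilon\,e^{3\varepsilon}\ \ge\ \frac{\mathcal R_0}{48}\left(\frac{L\,\ln C(\mathbf v_f)}{cT}\right)^2. \tag{26}$$

For $C=\gamma^{\beta}$, the formula for a conformal change of the hyperbolic metric gives

$$\mathcal R=\gamma^{2\beta}[12\beta-6-2\beta(\beta+2)v^2/c^2].$$

One may therefore take $\mathcal R_0=6$ for transverse expansion and $\mathcal R_0=2$ for Lodge's law, whatever route the velocity follows. For given $L$, $T$ and $\mathbf v_f\neq\mathbf 0$, no MM-null manoeuvre approximates either law arbitrarily well.

## 8. Final remarks

The result has the same standing as the Herglotz-Noether theorem. It concerns smooth motions and an exact local law, which is a stronger reading of the hypothesis than FitzGerald or Lorentz needed for a uniformly moving stone slab. Real bodies tolerate transient strains, and the bound (26) is minute in any laboratory. No experimental limit on $k$ is therefore claimed, and a theory in which the deformation is only an equilibrium property is not refuted.

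What has been shown is that the members of the FL family, which the 1887 experiment cannot tell apart, are not kinematically on a par. Any of them can describe a body already in uniform motion. Only pure longitudinal contraction can also hold throughout the process by which the body came to be moving.

---

[1] H. R. Brown, "The origins of length contraction: I. The FitzGerald-Lorentz deformation hypothesis", Am. J. Phys. **69**, 1044-1054 (2001); gr-qc/0104032. The epigraph is taken from a passage quoted in its section 8. See also his *Physical Relativity* (Oxford University Press, 2005).

[2] H. A. Lorentz, Proc. R. Acad. Amsterdam **6**, 809-831 (1904); A. Einstein, Ann. Phys. **17**, 891-921 (1905); H. Poincaré, Rend. Circ. Mat. Palermo **21**, 129-175 (1906).

[3] G. Yu. Bogoslovsky, Nuovo Cimento B **40**, 99 (1977); G. Yu. Bogoslovsky and H. F. Goenner, "Finslerian spaces possessing local relativistic symmetry", gr-qc/9904081.

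[4] H. P. Robertson, Rev. Mod. Phys. **21**, 378-382 (1949).

[5] S. Meucci, "Lorentz-FitzGerald Contraction as the Unique Closure Condition for Moving Spherical-Harmonic Cavities", arXiv:2604.27525 (2026), sections V and X. The standard round-trip formula (2) is also derived there.

[6] M. Born, Ann. Phys. **30**, 1-56 (1909); P. Ehrenfest, Phys. Z. **10**, 918 (1909); G. Herglotz, Ann. Phys. **31**, 393-415 (1910); F. Noether, Ann. Phys. **31**, 919-944 (1910). For a modern account see D. Giulini, "Algebraic and geometric structures of Special Relativity", math-ph/0602018. The steady rotations allowed by the Herglotz-Noether theorem do not appear in section 6 because their rest geometry is not Euclidean.

[7] Z. Hu, "On the General Problem of Structure-Preserving Submersions", arXiv:1008.4084, Corollary 22; see also arXiv:1112.6155.

[8] R. Pantilie, "Harmonic morphisms with one-dimensional fibres on conformally-flat Riemannian manifolds", math/0610361, section 3. The product structure in (19) has a Riemannian counterpart there.

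[9] A. Herrero and J. A. Morales, "Radial conformal motions in Minkowski space-time", J. Math. Phys. **40**, 3499 (1999).

[10] See I. Bengtsson and P. Sandin, "Anti-de Sitter space, squashed and stretched", gr-qc/0509076.

[11] H. A. Lorentz, *Versuch einer Theorie der electrischen und optischen Erscheinungen in bewegten Körpern* (Brill, Leiden, 1895), sections 89-92; see section 6 of Brown (*op. cit.* note 1).
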